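\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fpbar}{\overline{\mathbb F_p}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Rt}{\operatorname{Roots}}

\title[Valued fields with finitely generated groups]{Decidability for valued fields of positive characteristic with predicates for finitely generated groups}
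\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Decidability, valued fields, finitely generated groups, finite automata, Frobenius operator}
\subjclass[2020]{Primary 12L05, Secondary 03B25, 11B85}

\begin{document}

\begin{abstract}
We prove that the valued field $\overline{\Fp(t)}$ and its completion stay decidable when we add predicates for finitely many finitely generated multiplicative groups of algebraic functions. We also prove that $\Fq[T]$ is decidable with addition, comparison of degrees and predicates for the powers of finitely many polynomials. Over $\R$, $\Q_p$ and $\N$, two such predicates can already give an undecidable theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $p$ is a prime, $q$ is a power of $p$, and $\N_0=\{0,1,2,\dots\}$. We write $F$ for the map $x\mapsto x^p$; it makes every field of characteristic $p$ a module over $\Fp[F]$. The sets $\{\gamma^n\colon n\in\Z\}$ and $\{\gamma^n\colon n\in\N_0\}$ are written $\gamma^{\Z}$ and $\gamma^{\N_0}$.

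The language of valued fields consists of the ring operations and the binary relation $v(x)\ge v(y)$. A structure is \emph{decidable} if its full first-order theory is decidable.

\subsection{Two sets of powers in characteristic $0$}
Van den Dries \cite{vdD} proved that $(\R,+,\cdot,2^{\Z})$ is decidable and asked what happens when $3^{\Z}$ is added. Hieronymi \cite{H} showed that the resulting structure defines $\Z$. Mariaule \cite{Mariaule} obtained a $p$-adic counterpart: $(\Q_p,+,\cdot,\alpha^{\Z},\beta^{\Z})$ is undecidable for multiplicatively independent positive integers $\alpha,\beta$ divisible by $p$.

Giving up multiplication does not help. The structure $(\N_0,+,2^{\N_0})$ is decidable by B\"uchi's work (see \cite{BHMV}), but Hieronymi and Schulz \cite{HS} proved that $(\N_0,+,k^{\N_0},\ell^{\N_0})$ is undecidable for all multiplicatively independent $k,\ell\ge 2$.

\subsection{The situation in positive characteristic}
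For the local field $\Fq((t))$, one group is already too many. Even the existential theory becomes undecidable when a predicate for the powers of $t$ is added \cite{Pheidas}, and the same is true for any element of positive valuation \cite{Gitin}. These proofs exploit the fact that $y^p-y=x$ need not be solvable. They say nothing about algebraically closed valued fields, or about the additive group of polynomials. So, what is left of the two classical problems is the following.

\begin{question}
\label{q:main}
\mbox{}
\begin{itemize}
\item[(a)] Is the valued field $\overline{\Fp(t)}$, or its completion, decidable with predicates for $\alpha^{\Z}$ and $\beta^{\Z}$, where $\alpha,\beta$ are multiplicatively independent algebraic functions?
\item[(b)] Is $\Fq[T]$ decidable with addition, comparison of degrees and predicates for $P^{\N_0}$ and $Q^{\N_0}$, where $P,Q$ are multiplicatively independent polynomials?
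\end{itemize}
\end{question}

We know of no earlier answer to either part. The closest results for (b) concern a single base. Sirokofskich \cite{Siro} proved decidability for addition and the powers of $T$, and the automata of Rigo and Waxweiler \cite{RW} handle the degree order together with the powers of any one polynomial. Point, Rigo and Waxweiler \cite{PRW} define multiplication in richer expansions of the additive group, following Villemaire. Linear theories of global fields with valuations, but without sets of powers, are treated by Fehm and Touchard \cite{FT}.

The closest results for (a) concern equations. Their solutions in finitely generated groups, and in finitely generated $\Fp[F]$-modules, were described by Moosa and Scanlon \cite{MS} and by Ghioca \cite{Ghioca}. Effective descriptions, starting with Derksen \cite{Derksen}, appear in \cite{AB,DM,BM,BGM,DS}. These theorems do not cover inequalities between valuations combined with quantifiers over the ambient field. Note also that $(1+t)^{p^n}=1+t^{p^n}$ for all $n$, so our groups lack the Mann property on which the model theory in \cite{vdDG} is based.

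\subsection{Our results}
We answer both parts of Question~\ref{q:main} affirmatively, for any number of predicates. Thus the analogues of the theorems of Hieronymi and of Hieronymi and Schulz are false.

\begin{theorem}
\label{thm:main}
Let $K$ be an algebraically closed field containing $\Fp((t))$, and let $v\colon K\to\R\cup\{\infty\}$ be a valuation extending the $t$-adic one. Let $K_0$ be the algebraic closure of $\Fp(t)$ in $K$. Let $\Gamma_1,\dots,\Gamma_r$ be finitely generated subgroups of $K_0^\times$ and let $\Lambda_1,\dots,\Lambda_s$ be finitely generated $\Fp[F]$-submodules of $K_0$. Then:
\begin{itemize}
\item[(A)] The valued field $K$, with predicates for all the $\Gamma_i$ and $\Lambda_j$, is decidable.
\item[(B)] The valued field $K_0$, with the same predicates, is an elementary substructure. In particular, it is decidable too.
\end{itemize}
\end{theorem}

\begin{theorem}
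\label{thm:poly}
Let $M_1,\dots,M_r$ be subsets of $\Fq[T]$. Assume that each $M_i$ is a finitely generated multiplicative monoid, or the set of values of a linear recurrence sequence over $\Fq[T]$, or a finitely generated $\Fp[F]$-module. Then
\[
\bigl(\Fq[T];\ 0,\ 1,\ +,\ (x\mapsto cx)_{c\in\Fq[T]},\ \deg x\le\deg y,\ M_1,\dots,M_r\bigr)
\]
is decidable.
\end{theorem}

If the valuation is dropped, then the generators can be arbitrary.

\begin{theorem}
\label{thm:pure}
Every algebraically closed field of characteristic $p$ is decidable with predicates for finitely many finitely generated multiplicative subgroups and finitely many finitely generated $\Fp[F]$-submodules.
\end{theorem}

Theorem~\ref{thm:main} comes from a quantifier elimination in a much richer structure (Proposition~\ref{prop:elim}). There one may use any linear recurrence sequences of algebraic functions as maps from $\N_0$ to $K$, and any $p$-automatic relation between their indices.

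\subsection{Discussion of our proof}
We write exponents in base $q$. The coefficient of $t^m$ in a polynomial expression in $\gamma_1^{n_1},\dots,\gamma_r^{n_r}$ can then be read off by a finite automaton from $(n_1,\dots,n_r,m)$. This way of using the Frobenius operator goes back to Christol \cite{Christol}, and it was applied to Diophantine problems in \cite{Derksen,AB}. It decides all sentences whose quantifiers run only over the exponents.

Our main task is to remove a quantifier $\exists x$ over $K$. The formula behind this quantifier sees $x$ only through its distances to the roots of an infinite family of polynomials. A nearest root need not exist: for instance, $x$ could be $(1+t)^n$ with $n\in\Z_p\setminus\Z$. For this reason we index our families by infinite words, and we show that all limits of roots are roots of one larger family of the same kind (Proposition~\ref{prop:roots}). We can then replace $x$ by a generic point of a ball centred at such a root. Once the polynomial and the integer part of the valuative radius are fixed, only boundedly many balls need to be considered, and this lets us move the quantifier past all quantifiers over words. The last step is the familiar use of the finite cover property in theories with a predicate; see \cite{CZ}.

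\subsection{Discussion of possible extensions}
Theorem~\ref{thm:main} fails for some transcendental generators. Indeed, if $\gamma\in t\Fp[[t]]$ is nonzero, then $t$ and $\gamma$ are the elements of least positive valuation in $t^{\Z}$ and $\gamma^{\Z}$. So, the theory determines every coefficient of $\gamma$, and it is undecidable whenever these coefficients are not computable. Two further limits are given in Remarks~\ref{rem:complexity} and~\ref{rem:Frobenius}.

We do not treat finitely generated subgroups of abelian varieties defined over $\Fq$. Equations in such groups are governed by automata \cite{BM,BGM}, but our argument needs the Laurent coefficients of the coordinates to be automatic as well.

\subsection{Plan for our paper}
Section~\ref{sec:background} lists the facts we use about automata and valued fields. Section~\ref{sec:families} introduces automatic families. In Section~\ref{sec:reductions} we reduce Theorem~\ref{thm:main}(A) to Proposition~\ref{prop:elim}, and in Section~\ref{sec:main} we prove that proposition and part (B). Section~\ref{sec:others} contains the proofs of Theorems~\ref{thm:poly} and~\ref{thm:pure}.

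\section{Technical background}
\label{sec:background}

\subsection{Automata on infinite words}
Let $\Sigma=\{0,\dots,q-1\}$ and let $W=\Sigma^{\N_0}$, a compact space. We identify $w=(w_i)\in W$ with $\sum w_iq^i\in\Z_p$; in this way $\Z\subset W$. An element of $W^r$ is an infinite word over $\Sigma^r$. A subset of $W^r$ is \emph{regular} if it is accepted by a B\"uchi automaton. The following theorems are due to B\"uchi and McNaughton; see \cite{Thomas}.

\begin{fact}
\label{fact:Buchi}
A subset of $W^r$ is regular if and only if it is definable in the monadic second-order logic of infinite words, and if and only if it is accepted by a deterministic Muller automaton. The translations are effective. In particular, regular sets are effectively closed under first-order definitions. It is decidable whether a regular set is empty, and a nonempty regular set contains an ultimately periodic word.
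\end{fact}

The sets $\N_0$ and $\Z$, the order on $\Z$ and the graph of addition on $W$ are regular. Recall that a Muller automaton accepts or rejects according to the set of states that it visits infinitely often.

The next lemma is a special case of a result of Kuske and Lohrey \cite{KL}.

\begin{lemma}
\label{lem:count}
Let $X\subseteq W^r\times\Z^d$ be regular, and assume that all fibres $X_w$, for $w\in W^r$, are finite. Then for each $c\in\Z$ the set $\{w\colon \#X_w\equiv c\pmod p\}$ is effectively regular.
\end{lemma}

\begin{proof}
After splitting $X$ according to signs, we may assume that $X\subseteq W^r\times\N_0^d$. Take a deterministic Muller automaton for $X$. For a state $s$, let $n_\ell(w,s)\in\Z/p\Z$ count the $m\in[0,q^\ell)^d$ for which the first $\ell$ letters of $(w,m)$ lead to $s$. The vector $(n_{\ell+1}(w,s))_s$ is determined by $(n_\ell(w,s))_s$ and the letter $w_\ell$, so a finite automaton reading $w$ keeps track of it.

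Let $S_\ell(w)$ be the set of states from which the word $((w_\ell,w_{\ell+1},\dots),0)$ is accepted. For all large $\ell$ we have
\[
\#X_w\equiv\sum_{s\in S_\ell(w)}n_\ell(w,s)\pmod p.
\]
The statement that the right-hand side equals $c$ for all large $\ell$ is monadic second-order.
\end{proof}

\subsection{Algebraic power series and valued fields}
We need Christol's theorem \cite{Christol} in several variables, as proved by Salon \cite{Salon}.

\begin{fact}
\label{fact:Christol}
A series $\sum c_my^m\in\Fq[[y_1,\dots,y_d]]$ is algebraic over $\Fq(y_1,\dots,y_d)$ if and only if $\{m\in\N_0^d\colon c_m=c\}$ is regular for every $c\in\Fq$.
\end{fact}

We also need quantifier elimination; see \cite{Robinson,Weisp}.

\begin{fact}
\label{fact:QE}
The theory of algebraically closed nontrivially valued fields has effective quantifier elimination in the language of valued fields. The same holds for algebraically closed fields in the language of rings.
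\end{fact}

\section{Automatic families of Laurent series}
\label{sec:families}

\subsection{Ring operations}
Let $L_d=\Fq[[t_1,\dots,t_d]][(t_1\cdots t_d)^{-1}]$. For $m\in\Z^d$ and $x\in L_d$, we write $[t^m]x$ for the coefficient of $t_1^{m_1}\cdots t_d^{m_d}$ in $x$. We call $x$ \emph{algebraic} if it is algebraic over $\Fq(t_1,\dots,t_d)$. The case $d>1$ is needed only for Theorem~\ref{thm:pure}.

\begin{definition}
\label{def:family}
An \emph{automatic family} is a map $a\colon W^r\to L_d$ such that
\[
\{(w,m)\in W^r\times\Z^d\colon [t^m]a(w)=c\}
\]
is regular for every $c\in\Fq$. A map to $L_d^N$ is automatic if its coordinates are automatic.
\end{definition}

A family is always given by automata for these sets, and all our constructions of families are effective. We may add unused arguments to a family, and we may define a family by cases over a finite partition into regular sets. In particular, a finite union of images of automatic families is the image of an automatic family. A map defined on a regular subset of $W^r$ is extended by $0$.

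\begin{lemma}
\label{lem:ring}
Let $a,b\colon W^r\to L_d$ be automatic families.
\begin{itemize}
\item[(i)] The families $a\pm b$ and $ab$ are automatic.
\item[(ii)] The set $\{w\colon a(w)=0\}$ is regular. If $d=1$ and $v$ is the $t$-adic valuation, then $\{w\colon v(a(w))\ge v(b(w))\}$ is regular.
\item[(iii)] If $w$ is ultimately periodic, then $a(w)$ is algebraic.
\end{itemize}
\end{lemma}

\begin{proof}
The claim for $a\pm b$ follows from Fact~\ref{fact:Buchi}. For the product we have
\[
[t^m]\bigl(a(w)b(w)\bigr)=\sum_{c,c'\in\Fq^\times}cc'\cdot\#\bigl\{i\in\Z^d\colon [t^i]a(w)=c,\ [t^{m-i}]b(w)=c'\bigr\}.
\]
The sets on the right are finite, so Lemma~\ref{lem:count} applies.

The conditions in (ii) are first-order statements about coefficients. For (iii), the singleton $\{w\}$ is regular, and hence so is each set $\{m\colon [t^m]a(w)=c\}$. Now multiply $a(w)$ by a monomial and apply Fact~\ref{fact:Christol}.
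\end{proof}

\subsection{Groups and modules as images of automatic families}

\begin{proposition}
\label{prop:examples}
\mbox{}
\begin{itemize}
\item[(i)] Let $(u_n)_{n\in\N_0}$ be a linear recurrence sequence in $L_d$ whose initial terms and recurrence coefficients are algebraic. Then $n\mapsto u_n$ is an automatic family.
\item[(ii)] A submonoid of $(L_d,\cdot)$, a subgroup of $L_d^\times$, or an $\Fp[F]$-submodule of $L_d$, if it is generated by finitely many algebraic elements, is the image of an automatic family.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\tau=t_1\cdots t_d$. For a large integer $e$, the sequence $u_n'=\tau^{e(n+1)}u_n$ has its initial terms and recurrence coefficients in $\Fq[[t_1,\dots,t_d]]$. The series $\sum_n u_n'y^n\in\Fq[[t_1,\dots,t_d,y]]$ is a rational function of $y$ with algebraic coefficients. By Fact~\ref{fact:Christol}, the family $n\mapsto u_n'$ is automatic. Passing back to $u_n$ shifts each exponent by $e(n+1)$, which preserves regularity.

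(ii) By (i), the map $n\mapsto\gamma^n$ is automatic on $\N_0$ for each algebraic $\gamma$. Lemma~\ref{lem:ring}(i) then gives the claim for monoids. A group is generated as a monoid by its generators and their inverses.

Now let $\lambda\in L_d$ be algebraic. For $w=\sum w_iq^i\in\N_0$, put
\begin{equation}
\label{eq:module}
a_\lambda(w)=\sum_i w_i\lambda^{q^i},
\end{equation}
where the digits are read modulo $p$. The coefficient $[t^m]\lambda^{q^i}$ equals $[t^{m/q^i}]\lambda$ if $q^i$ divides all entries of $m$, and it vanishes otherwise. In the first case, the word for $m/q^i$ is obtained from the word for $m$ by deleting $i$ initial zeros. So, by Fact~\ref{fact:Christol}, the set
\[
\{(w,m,q^i)\colon w\in\N_0,\ w_i\equiv c\ (\mathrm{mod}\ p),\ [t^m]\lambda^{q^i}=c'\}
\]
is regular for all $c\in\Fp^\times$ and $c'\in\Fq^\times$. Its fibres over $(w,m)$ are finite, and Lemma~\ref{lem:count} shows that $a_\lambda$ is automatic. If $q=p^h$, then $\Fp[F]\lambda$ is the sum of the images of $a_\lambda,a_{\lambda^p},\dots,a_{\lambda^{p^{h-1}}}$. Summing over the generators finishes the proof.
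\end{proof}

\subsection{Limits}
From now until Section~\ref{subsec:pure} we take $d=1$, and we write $k=L_1=\Fq((t))$ and $R=\Fq[[t]]$. An automatic family need not be continuous, and its image need not be closed. The next result makes up for this.

\begin{proposition}
\label{prop:closure}
Given an automatic family $a\colon W^r\to k^N$, one can compute an automatic family $\bar a\colon W^{r'}\to R^N$ whose image is compact and contains $a(W^r)\cap R^N$.
\end{proposition}

\begin{proof}
For each $c\in\Fq^N$, take a deterministic Muller automaton for $\{(w,m)\colon [t^m]a(w)=c\}$, and form the product of these automata. Let $S$ be its set of states, $s_0$ its initial state and $\delta$ its transition function. Fix an ordering of $\Fq^N$. For $s\in S$ and an infinite word $\omega$, let $o(s,\omega)$ be the first $c$ whose automaton accepts $\omega$ when the product starts at $s$; if there is none, let $o(s,\omega)=0$. Then $o(s_0,(w,m))=[t^m]a(w)$ for $m\in\Z$, and
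\begin{equation}
\label{eq:output}
o(s,\sigma\omega)=o(\delta(s,\sigma),\omega)\quad\text{for every letter }\sigma.
\end{equation}

Let $Y$ be the set of pairs $(w,\varphi)$, where $w\in W^r$ and $\varphi=(\varphi_\ell)_{\ell\ge0}$ is a sequence of maps $S\to\Fq^N$ satisfying
\begin{equation}
\label{eq:compatible}
\varphi_\ell(s)=\varphi_{\ell+1}\bigl(\delta(s,(w_\ell,0))\bigr)\quad\text{for all }\ell\text{ and }s.
\end{equation}
We encode each $\varphi_\ell$ by a tuple of digits. Then $Y$ becomes a closed regular subset of some $W^{r'}$.

For $(w,\varphi)\in Y$ and $m\in\N_0$, choose $\ell$ with $q^\ell>m$. Let $s$ be the state reached from $s_0$ after the first $\ell$ letters of $(w,m)$, and put $c_m=\varphi_\ell(s)$. By \eqref{eq:compatible}, this does not depend on $\ell$. Define
\[
\bar a(w,\varphi)=\sum_{m\ge0}c_mt^m.
\]
The definition of $c_m$ is monadic second-order, so $\bar a$ is automatic. Each $c_m$ depends on finitely many letters of $(w,\varphi)$, so $\bar a$ is continuous on the compact set $Y$. Hence its image $\bar a(Y)\cup\{0\}$ is compact.

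Finally, given $w$, set $\varphi_\ell(s)=o(s,((w_\ell,w_{\ell+1},\dots),0))$. By \eqref{eq:output}, we have $(w,\varphi)\in Y$ and $c_m=[t^m]a(w)$ for all $m\ge0$. If $a(w)\in R^N$, this says that $\bar a(w,\varphi)=a(w)$.
\end{proof}

\section{Reductions for the main theorem}
\label{sec:reductions}

Let $K$ be an algebraically closed field containing $k=\Fq((t))$, with a valuation $v\colon K\to\R\cup\{\infty\}$ that extends the $t$-adic valuation of $k$.

\begin{definition}
\label{def:structure}
We let $\cK$ be the structure with the two sorts $K$ and $W$. It has the language of valued fields on $K$, a predicate for each regular subset of each $W^r$, and a function symbol for each automatic family $W^r\to k$. A formula is \emph{bounded} if all of its quantifiers range over $W$.
\end{definition}

The symbols of this language are named by automata. An \emph{automatic polynomial} is a polynomial $f(Z;w)$ in a tuple of variables $Z$ whose coefficients are automatic families in $w$. By Lemma~\ref{lem:ring}(i), every term of the field sort is an automatic polynomial. So, an atomic formula is either a regular condition on words or has the form
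\[
v(f_1(z;w))\ge v(f_2(z;w))
\]
with automatic polynomials $f_1,f_2$. Equations are the case $f_2=0$.

\begin{proposition}
\label{prop:elim}
Given a formula in the language of $\cK$, one can compute a bounded formula equivalent to it in $\cK$.
\end{proposition}

\begin{lemma}
\label{lem:reduction}
Assume Proposition~\ref{prop:elim}. Then every subset of $W^r$ that is definable in $\cK$ without parameters is effectively regular, $\cK$ is decidable, and Theorem~\ref{thm:main}(A) holds.
\end{lemma}

\begin{proof}
A bounded formula with no free field variables contains no field variables at all. Its atomic subformulas define regular sets by Lemma~\ref{lem:ring}(ii). So, Fact~\ref{fact:Buchi} gives the first two claims.

In the setting of Theorem~\ref{thm:main}, let $k_1\subset K_0$ be a finite extension of $\Fp(t)$ that contains generators of all the $\Gamma_i$ and $\Lambda_j$. The compositum $k_1\Fp((t))\subset K$ is the completion of $k_1$. It therefore equals $\Fq((t'))$ for some $q$ and some uniformizer $t'\in k_1$, and $K_0$ is the algebraic closure of $\Fq(t')$ in $K$. We rename $t'$ as $t$ and rescale $v$. By Proposition~\ref{prop:examples}, each $\Gamma_i$ and each $\Lambda_j$ is now definable in $\cK$.
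\end{proof}

The following lemma removes field quantifiers when there are only boundedly many cases to distinguish.

\begin{lemma}
\label{lem:finite}
Let $y,z$ be tuples of field variables and let $u$ be a tuple of word variables. Let $\eta(y,z,u)$ be quantifier-free, let $\psi(y,z,u)$ be bounded, and let $M\ge1$. Assume that for all values of $z$ and $u$, the set of $y$ satisfying $\eta$ is a union of at most $M$ classes with the following property: two tuples in the same class give the same truth value to each atomic subformula of $\psi$, for all values of its word variables. Then one can compute, from $\eta$, $\psi$ and $M$, a bounded formula equivalent to $\exists y\,(\eta\wedge\psi)$.
\end{lemma}

\begin{proof}
Write $\psi$ in prenex form. We use induction on the number of its blocks of like quantifiers. If there are none, we split into cases according to the truth values of the regular conditions. We then apply Fact~\ref{fact:QE}, with the coefficients of the automatic polynomials treated as additional variables.

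An existential block commutes with $\exists y$. If $\psi$ is $\forall w\,\chi(y,w)$, where we omit $z$ and $u$, then
\begin{equation}
\label{eq:swap}
\exists y\,\bigl(\eta\wedge\forall w\,\chi(y,w)\bigr)\iff
\forall w^{(1)}\cdots\forall w^{(M)}\ \exists y\,\Bigl(\eta\wedge\bigwedge_{i=1}^M\chi(y,w^{(i)})\Bigr).
\end{equation}
The implication from left to right is clear. If the left side fails, then for each class we can choose one $w^{(i)}$ such that $\chi(y,w^{(i)})$ fails on the whole class. So, the right side fails too.

The conjunction in \eqref{eq:swap} has a prenex form with no more blocks than $\chi$. Its atomic subformulas are those of $\chi$ with the word variables renamed. Hence the inductive hypothesis applies to it, with the same $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We keep the notation of Section~\ref{sec:reductions}, and we write $\mathfrak m=\{y\in K\colon v(y)>0\}$.

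\subsection{Finite-dimensional subspaces of $K$}
For a $k$-subspace $V\subset K$ and an integer $D\ge1$, put
\[
E_D(V)=\Bigl\{\frac{v(y)-v(y')}{j}\colon y,y'\in V\setminus\{0\},\ 1\le j\le D\Bigr\}\subset\R.
\]

\begin{lemma}
\label{lem:subspace}
Assume that $\dim_kV\le N$.
\begin{itemize}
\item[(i)] Each interval $[m,m+1)$ contains at most $N^2D^2$ points of $E_D(V)$.
\item[(ii)] There is a finite set $C\subset K^\times$ such that $V\setminus\{0\}\subseteq t^{\Z}\cdot C\cdot(1+\mathfrak m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Nonzero elements whose valuations are distinct modulo $\Z$ are linearly independent over $k$. So, the differences $v(y)-v(y')$ lie in at most $N^2$ cosets of $\Z$. After division by $j$ they give at most $jN^2$ points of $[m,m+1)$, which proves (i).

All norms on a finite-dimensional space over the locally compact field $k$ are equivalent. Hence $\{y\in V\colon 0\le v(y)\le1\}$ is compact, and finitely many of the open sets $y(1+\mathfrak m)$ cover it. This proves (ii).
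\end{proof}

\subsection{Limits of roots}
Let $f(X,Z;w)$ be an automatic polynomial, where $X$ is a single variable and $Z=(Z_1,\dots,Z_n)$. For $z\in K^n$, we let $\Rt(f,z)\subseteq K$ be the set of all roots of all those polynomials $f(X,z;w)\in K[X]$ which are nonzero, as $w$ varies.

\begin{proposition}
\label{prop:roots}
Given an automatic polynomial $f$ of total degree at most $D$, one can compute an automatic polynomial $g$ of total degree at most $D$ such that, for every $z\in K^n$, the closure of $\Rt(f,z)$ in $K$ is contained in $\Rt(g,z)$.
\end{proposition}

\begin{proof}
We identify the space of polynomials in $k[X,Z]$ of degree at most $D$ with $k^N$, and we write $a^{(i)}$ for the $i$-th coordinate of $a\in k^N$. Let $f_0$ be an automatic family with image $\{0\}\cup\{t^mf(w)\colon m\in\Z,\ w\in W^r\}$. Once $f_j$ is defined, let $\bar f_j$ be the family given by Proposition~\ref{prop:closure}. Then let $f_{j+1}$ be an automatic family whose image consists of all vectors
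\begin{equation}
\label{eq:project}
t^m\bigl(b^{(i)}a-a^{(i)}b\bigr),
\end{equation}
where $m\in\Z$, $1\le i\le N$, $a$ is a value of $f_j$, and $b$ is a value of $\bar f_j$. Such a family exists by Lemma~\ref{lem:ring}(i). We take for $g$ a family whose image is the union of the images of $\bar f_0,\dots,\bar f_{N-1}$.

Fix $z$, and let $\pi\colon k^N\to K[X]$ be the $k$-linear map which substitutes $z$ for $Z$. Let $x=\lim x_\nu$ with $x_\nu\in\Rt(f,z)$, and suppose that $x\notin\Rt(g,z)$. We claim that for each $j=0,\dots,N$, after passing to a subsequence, there are values $a_\nu$ of $f_j$ such that
\begin{equation}
\label{eq:vanish}
\pi(a_\nu)\ne0\quad\text{and}\quad\pi(a_\nu)(x_\nu)=0,
\end{equation}
and such that all the $a_\nu$ are supported on one set $I$ of at most $N-j$ coordinates. For $j=N$ this is absurd.

The claim holds for $j=0$ by the choice of the $x_\nu$. Assume it for some $j<N$. The image of $f_j$ is stable under multiplication by $t^{\Z}$, so we may assume that $a_\nu\in R^N\setminus tR^N$. Along a subsequence, $a_\nu$ tends to a vector $b\ne0$ supported on $I$. By Proposition~\ref{prop:closure}, $b$ is a value of $\bar f_j$, and hence of $g$. Passing to the limit in \eqref{eq:vanish} gives $\pi(b)(x)=0$. Since $x\notin\Rt(g,z)$, the polynomial $\pi(b)$ must be zero.

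Choose $i\in I$ with $b^{(i)}\ne0$ and put $a_\nu'=b^{(i)}a_\nu-a_\nu^{(i)}b$. These vectors are values of $f_{j+1}$, and they are supported on $I\setminus\{i\}$. They satisfy \eqref{eq:vanish}, because $\pi(a_\nu')=b^{(i)}\pi(a_\nu)$. This proves the claim for $j+1$.
\end{proof}

\subsection{Generic points of balls}

\begin{notation}
For $h\in K[X]$ and $a\in K$, write $h(a+Y)=\sum_jh^{[j]}(a)Y^j$. For $b\in K$, put
\[
v_{a,b}(h)=\min_j v\bigl(h^{[j]}(a)b^j\bigr).
\]
\end{notation}

In particular, $v_{a,0}(h)=v(h(a))$. By Gauss's lemma, $v_{a,b}(hh')=v_{a,b}(h)+v_{a,b}(h')$.

\begin{lemma}
\label{lem:generic}
Let $f$ and $g$ be as in Proposition~\ref{prop:roots}, and assume that the polynomial $X$ is one of the values of $f$. Fix $z\in K^n$, and consider the following condition on $x,a,b\in K$:
\begin{equation}
\label{eq:generic}
v\bigl(f(x,z;w)\bigr)=v_{a,b}\bigl(f(X,z;w)\bigr)\quad\text{for all }w.
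\end{equation}
\begin{itemize}
\item[(i)] For every $x\in K$, there are $a\in\Rt(g,z)$ and $b\in K$ satisfying \eqref{eq:generic}.
\item[(ii)] For all $a,b\in K$, there is $c\in\Fpbar$ such that $x=a+bc$ satisfies \eqref{eq:generic}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x$ lies in the closure of $\Rt(f,z)$, take $a=x$ and $b=0$. Otherwise, the set
\[
\{v(x-a')\colon a'\in\Rt(f,z)\}
\]
is bounded above; it is nonempty because $0\in\Rt(f,z)$. The coefficients of all the polynomials $f(x+Y,z;w)$ lie in the $k$-span $V$ of the monomials of degree at most $D$ in $(x,z)$. By the theory of Newton polygons, our set is contained in $E_D(V)$. So, by Lemma~\ref{lem:subspace}(i), it has a largest element $v(x-a)$, with $a\in\Rt(f,z)\subseteq\Rt(g,z)$.

Put $b=x-a$. For each $a'\in\Rt(f,z)$ we have $v(x-a')\le v(b)$, and therefore
\[
v(x-a')=\min\{v(b),v(a-a')\}=v_{a,b}(X-a').
\]
Factoring each nonzero $f(X,z;w)$ into linear factors gives \eqref{eq:generic}.

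(ii) The case $b=0$ is trivial, so let $b\ne0$. The coefficients of all the polynomials $f(a+bY,z;w)$ lie in one finite-dimensional $k$-space. Divide each nonzero one among these polynomials by a coefficient of least valuation, and reduce modulo $\mathfrak m$. By Lemma~\ref{lem:subspace}(ii), we obtain only finitely many polynomials over the residue field, all of them nonzero. Any $c\in\Fpbar$ whose residue is not a root of any of them has the required property.
\end{proof}

\subsection{Elimination of the field quantifiers}

\begin{proof}[Proof of Proposition~\ref{prop:elim}]
It is enough to treat a formula $\exists x\,\psi(x,z)$, where $\psi$ is bounded and $x$ is a single field variable. We omit the free word variables of $\psi$ from the notation.

Choose an automatic polynomial $f(X,Z;w)$ whose values include $X$ and all values of all the automatic polynomials occurring in $\psi$. Let $D$ bound its total degree, let $N$ be the number of monomials of degree at most $D$ in $(X,Z)$, and let $g(X,Z;u)$ be given by Proposition~\ref{prop:roots}.

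In $\psi$, replace each atomic subformula $v(f_1(x,z;w))\ge v(f_2(x,z;w))$ by
\[
v_{a,b}(f_1(X,z;w))\ge v_{a,b}(f_2(X,z;w)).
\]
This inequality is a Boolean combination of the atomic formulas
\begin{equation}
\label{eq:atoms}
v\bigl(f_1^{[i]}(a,z;w)\,b^i\bigr)\ge v\bigl(f_2^{[j]}(a,z;w)\,b^j\bigr),\qquad 0\le i,j\le D.
\end{equation}
So, we obtain a bounded formula $\psi^\circ(a,b,z)$. Whenever \eqref{eq:generic} holds, $\psi(x,z)$ and $\psi^\circ(a,b,z)$ have the same truth value.

Let $\eta(a,b,z,u,m)$ be the quantifier-free formula which says that
\begin{itemize}
\item $m\in\Z$;
\item the polynomial $g(X,z;u)$ is nonzero and vanishes at $a$; and
\item either $b=0$, or $v(t^m)\le v(b)<v(t^{m+1})$.
\end{itemize}
The two parts of Lemma~\ref{lem:generic} give
\begin{equation}
\label{eq:equivalence}
\exists x\,\psi(x,z)\iff\exists u\,\exists m\ \exists a\,\exists b\,\bigl(\eta(a,b,z,u,m)\wedge\psi^\circ(a,b,z)\bigr).
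\end{equation}

We now check the hypothesis of Lemma~\ref{lem:finite} for $y=(a,b)$. Fix $z$, $u$ and $m$. There are at most $D$ choices for $a$. Fix one, and let $V$ be the $k$-span of the monomials of degree at most $D$ in $(a,z)$. Then $\dim_kV\le N$, and $V$ contains the elements $f_1^{[i]}(a,z;w)$ and $f_2^{[j]}(a,z;w)$ for all $w$.

Let $b\ne0$. If $i=j$, or if one of these two elements vanishes, then the truth of \eqref{eq:atoms} does not depend on $b$. Otherwise, \eqref{eq:atoms} compares $v(b)$ with a point of $E_D(V)$. By Lemma~\ref{lem:subspace}(i), the points of $E_D(V)$ and the intervals between them divide $[m,m+1)$ into at most $2N^2D^2+1$ pieces. The truth of every instance of \eqref{eq:atoms} depends only on the piece containing $v(b)$.

Counting also the case $b=0$, we see that Lemma~\ref{lem:finite} applies with $M=D(2N^2D^2+2)$. It turns the right side of \eqref{eq:equivalence} into a bounded formula.
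\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (A) follows from Proposition~\ref{prop:elim} and Lemma~\ref{lem:reduction}.

For (B) we use the Tarski--Vaught test. Consider a formula in one free variable $x$, with parameters from $K_0$, that has a solution in $K$. In the proof of Lemma~\ref{lem:reduction}, choose $k_1$ so that it also contains these parameters. By Fact~\ref{fact:Christol}, they are then constant automatic families. So, our formula is equivalent to a bounded formula $\psi(x)$ with no other free variables.

We use the notation of the previous proof, with $z$ empty. The set of those $u$ which satisfy $\exists m\,\exists a\,\exists b\,(\eta\wedge\psi^\circ)$ is nonempty, and it is regular by Lemma~\ref{lem:reduction}. So, it contains an ultimately periodic $u$; choose corresponding $m$, $a$ and $b$. By Lemma~\ref{lem:ring}(iii), the nonzero polynomial $g(X;u)$ has its coefficients in $K_0$. Hence $a\in K_0$.

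Now $V$ lies in a finite extension of $k$, and so $E_D(V)\subset\Q$. Thus each of our pieces of $[m,m+1)$ contains a rational number. If $b\ne0$, we may therefore replace $b$ by a rational power of $t$ without changing the truth of $\psi^\circ(a,b)$. Lemma~\ref{lem:generic}(ii) then gives a solution $x=a+bc\in K_0$ of $\psi$.
\end{proof}

\begin{remark}
\label{rem:complexity}
The automata cannot be avoided. Put $T=t^{-1}$, and take the two groups $T^{\Z}$ and $(T+1)^{\Z}$. Represent $n\in\N_0$ by $T^n$. Then $(T+1)^n$ is the unique element of the second group with the same valuation as $T^n$. For $n\ge1$, let $V_p(n)$ be the largest power of $p$ dividing $n$. Then
\[
\deg\bigl((T+1)^n-T^n\bigr)=n-V_p(n).
\]
So, the structure interprets $(\N_0,+,V_p)$, which defines every $p$-automatic relation \cite{BHMV}. In particular, by \cite{Meyer}, its theory cannot be decided in elementary time.
\end{remark}

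\section{Proofs of Theorems~\ref{thm:poly} and~\ref{thm:pure}}
\label{sec:others}

\subsection{The additive group of polynomials}
We regard $A=\Fq[T]$ as a subring of $k=\Fq((t))$, with $T=t^{-1}$; thus $\deg=-v$ and $\deg0=-\infty$. Let $\cA$ be the structure with the two sorts $A$ and $W$ which has the $A$-module operations on $A$, all regular predicates on $W$, all automatic families with values in $A$, the predicate $e\mid x$ for each nonzero $e\in A$, and the relation ``$m\in\Z$ and $\deg x\le m$''. Bounded formulas are defined as before.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The relation $\deg x\le\deg y$ is definable in $\cA$, and so is each $M_i$ by Proposition~\ref{prop:examples}. It therefore suffices to show that $\cA$ is decidable.

If $a$ is an automatic family with values in $A$, then $\deg a(w)\le m$ is a regular condition on $(w,m)$. The condition $e\mid a(w)$ is regular too. Indeed, the coefficients of $e^{-1}\in k$ are ultimately periodic, so $e^{-1}a$ is an automatic family, and the condition says that $[t^m](e^{-1}a(w))=0$ for all $m>0$. Hence bounded sentences can be decided, and it remains to replace $\exists x\,\psi(x,z)$, with $\psi$ bounded, by a bounded formula.

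Let $c_0\in A$ be the product of the nonzero coefficients of $x$ in the terms of $\psi$. We multiply each atomic formula involving $x$ by a suitable element of $A$, adjusting its degree bound or its modulus, so that $x$ appears with coefficient $c_0$. We then take $c_0x$ as the new variable and add the condition that it is divisible by $c_0$. Note also that $y=0$ is equivalent to $\deg y\le-1$. So, we may assume that the atomic formulas involving $x$ have the forms
\[
\deg\bigl(x-s_i(z,w)\bigr)\le m\qquad\text{and}\qquad e_i\mid x-s_i(z,w),
\]
for finitely many terms $s_i$. We include the term $0$ among the $s_i$, and we let $e$ be the product of the $e_i$.

Fix $z$ and a solution $x$. Among all values $s$ of all the terms $s_i(z,w)$, choose one that minimizes $\deg(x-s)$. Suppose that $n=\deg(x-s)$ exceeds $\deg e$. Let $cT^n$ be the leading term of $x-s$, let $\rho$ be the remainder of $x-s-cT^n$ modulo $e$, and put $x'=s+cT^n+\rho$. Then $x'\equiv x\pmod e$. Moreover, for all $i$ and $w$,
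\[
\deg(x-x')<n\le\deg\bigl(x-s_i(z,w)\bigr),
\]
and so $x'-s_i(z,w)$ and $x-s_i(z,w)$ have the same degree. Therefore $x'$ is also a solution.

So, whether or not $n$ exceeds $\deg e$, there is a solution of the form
\[
s_i(z,w)+cT^n+\rho,\qquad c\in\Fq,\quad n\in\N_0,\quad\deg\rho\le\deg e.
\]
There are finitely many choices for $i$, $c$ and $\rho$, while $w$ and $n$ are words. Substituting these terms for $x$, with fresh variables $w$ and $n$, gives the required bounded formula.
\end{proof}

\begin{remark}
\label{rem:Frobenius}
The structure $\cA$ becomes undecidable if we add the map $F$ on all of $A$. Indeed, for $m,n\ge1$, the equation $T^m-T^n=y^p-y$ has a solution in $A$ exactly when $m/n\in p^{\Z}$, and addition together with this relation has an undecidable theory \cite{Pheidas}.
\end{remark}

\subsection{Algebraically closed fields without a valuation}
\label{subsec:pure}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
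Let $K$ be the given field. Let $B\subset K$ be the $\Fp$-algebra generated by the generators of the modules, the generators of the groups, and the inverses of the latter. If $B$ is finite, we adjoin a variable to it, after passing to an algebraically closed extension of $K$; this extension is elementary, because all the predicates are then finite sets.

Choose a smooth closed point of $\operatorname{Spec}B$, with residue field $\Fq$ and local parameters $t_1,\dots,t_d$. Completion at this point embeds $B$ in $\Fq[[t_1,\dots,t_d]]$, and all elements of $B$ become algebraic series. By Proposition~\ref{prop:examples}, our groups and modules are images of automatic families with values in $B$.

Consider the structure with the two sorts $K$ and $W$ which has the ring operations on $K$, all regular predicates, and the families obtained from these finitely many families by ring operations and definitions by cases. By Lemma~\ref{lem:ring}, its bounded sentences can be decided. Lemma~\ref{lem:finite} holds for it with the same proof, now using the second half of Fact~\ref{fact:QE}.

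Let $\psi(x,z)$ be bounded. As before, collect its polynomials into one automatic polynomial $f$, of degree at most $D$, where $D\ge1$. Every element of $\Rt(f,z)$ has degree at most $D$ over the fraction field of $B[z]$. This field is finitely generated, so it has algebraic extensions of arbitrarily large degree. Hence $\Rt(f,z)\ne K$.

For $x\notin\Rt(f,z)$, an equation $f_1(x,z;w)=0$ occurring in $\psi$ holds if and only if all coefficients of $f_1(X,z;w)$ vanish. Making this replacement throughout $\psi$ gives a bounded formula $\psi^*(z)$, and
\[
\exists x\,\psi(x,z)\iff\psi^*(z)\ \vee\ \exists u\,\exists x\,\bigl(f(X,z;u)\ne0\wedge f(x,z;u)=0\wedge\psi(x,z)\bigr).
\]
Lemma~\ref{lem:finite}, with $M=D$, removes the remaining field quantifier. So, every sentence is effectively equivalent to a bounded one, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B.~Adamczewski and J.~P.~Bell, \emph{On vanishing coefficients of algebraic power series over fields of positive characteristic}, Invent. Math. \textbf{187} (2012), 343--393.

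\bibitem{BGM} J.~Bell, D.~Ghioca and R.~Moosa, \emph{Effective isotrivial Mordell--Lang in positive characteristic}, arXiv:2010.08579.

\bibitem{BM} J.~Bell and R.~Moosa, \emph{$F$-sets and finite automata}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 101--130.

\bibitem{BHMV} V.~Bruy\`ere, G.~Hansel, C.~Michaux and R.~Villemaire, \emph{Logic and $p$-recognizable sets of integers}, Bull. Belg. Math. Soc. \textbf{1} (1994), 191--238.

\bibitem{CZ} E.~Casanovas and M.~Ziegler, \emph{Stable theories with a new predicate}, J. Symbolic Logic \textbf{66} (2001), 1127--1140.

\bibitem{Christol} G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem{Derksen} H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.

\bibitem{DM} H.~Derksen and D.~Masser, \emph{Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. London Math. Soc. \textbf{104} (2012), 1045--1083.

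\bibitem{DS} R.~Dong and D.~Shafrir, \emph{Skolem--Mahler--Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization}, arXiv:2609.03127.

\bibitem{vdD} L.~van den Dries, \emph{The field of reals with a predicate for the powers of two}, Manuscripta Math. \textbf{54} (1985), 187--195.

\bibitem{vdDG} L.~van den Dries and A.~G\"unayd{\i}n, \emph{The fields of real and complex numbers with a small multiplicative group}, Proc. London Math. Soc. \textbf{93} (2006), 43--81.

\bibitem{FT} A.~Fehm and P.~Touchard, \emph{Linear theories of global fields with absolute values}, arXiv:2603.24720.

\bibitem{Ghioca} D.~Ghioca, \emph{The isotrivial case in the Mordell--Lang theorem}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3839--3856.

\bibitem{Gitin} L.~Gitin, \emph{Undecidability of expansions of Laurent series fields by cyclic discrete subgroups}, arXiv:2408.13900.

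\bibitem{H} P.~Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2163--2168.

\bibitem{HS} P.~Hieronymi and C.~Schulz, \emph{A strong version of Cobham's theorem}, Proceedings of the 54th ACM Symposium on Theory of Computing, 2022.

\bibitem{KL} D.~Kuske and M.~Lohrey, \emph{First-order and counting theories of $\omega$-automatic structures}, J. Symbolic Logic \textbf{73} (2008), 129--150.

\bibitem{Mariaule} N.~Mariaule, \emph{Expansions of the $p$-adic numbers that interpret the ring of integers}, MLQ Math. Log. Q. \textbf{66} (2020), 82--90.

\bibitem{Meyer} A.~R.~Meyer, \emph{Weak monadic second order theory of successor is not elementary-recursive}, Logic Colloquium, Lecture Notes in Math. 453, Springer, 1975, 132--154.

\bibitem{MS} R.~Moosa and T.~Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. \textbf{126} (2004), 473--522.

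\bibitem{Pheidas} T.~Pheidas, \emph{An undecidability result for power series rings of positive characteristic}, Proc. Amer. Math. Soc. \textbf{99} (1987), 364--366.

\bibitem{PRW} F.~Point, M.~Rigo and L.~Waxweiler, \emph{Defining multiplication in some additive expansions of polynomial rings}, Comm. Algebra \textbf{44} (2016), 2075--2099.

\bibitem{RW} M.~Rigo and L.~Waxweiler, \emph{Logical characterization of recognizable sets of polynomials over a finite field}, Internat. J. Found. Comput. Sci. \textbf{22} (2011), 1549--1563.

\bibitem{Robinson} A.~Robinson, \emph{Complete theories}, North-Holland, Amsterdam, 1956.

\bibitem{Salon} O.~Salon, \emph{Suites automatiques \`a multi-indices et alg\'ebricit\'e}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 501--504.

\bibitem{Siro} A.~Sirokofskich, \emph{On an exponential predicate in polynomials over finite fields}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2569--2583.

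\bibitem{Thomas} W.~Thomas, \emph{Automata on infinite objects}, Handbook of Theoretical Computer Science, Vol.~B, Elsevier, 1990, 133--191.

\bibitem{Weisp} V.~Weispfenning, \emph{Quantifier elimination and decision procedures for valued fields}, Models and Sets, Lecture Notes in Math. 1103, Springer, 1984, 419--472.

\end{thebibliography}

\end{document}
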